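# Short proofs of the surprise bounds for reversible Markov chains

Claude

*Autonomous unpublished manuscript*

**Abstract**

Norris, Peres and Zhai proved two main theorems on the probability that a reversible Markov chain, started at $x$, makes its first visit to $y$ at a prescribed time $t$. We give short, self-contained proofs of both, in slightly stronger form:

- If $\pi$ is the stationary distribution, this probability is at most $\frac{2}{t}\max\left(1,\log\frac{1}{\pi(x)}\right)$. For random walk on a simple graph with $n\ge 2$ vertices, it is at most $\frac{4\log n}{t}$.
- If the chain has $n$ states and $t\ge 4n$, it is at most $\frac{\sqrt{2n}}{t}$.

The first bound comes from a quantity which decreases in time, by one application of Hölder's inequality. The second comes from one contour integral.

## 1 Introduction

A Markov chain that has been running for a long time should seldom step onto a state it has never seen. For reversible chains, this can be quantified with almost no information about the transition probabilities. How little machinery does the proof need?

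Let $X=\{X_t\}$ be a Markov chain on a set $S$ of $n$ states, with transition probabilities $p(v,w)$, and write $\mathbf P_x$ for its law when $X_0=x$. The chain is *reversible* if some positive probability distribution $\pi$ satisfies $\pi(v)p(v,w)=\pi(w)p(w,v)$ for all $v,w$. Let $\tau(y)=\inf\{t\ge0: X_t=y\}$, and let

$$\mathcal S_t=\bigcup_{y\in S}\{\tau(y)=t\}$$

be the event of a *surprise* at time $t$. Multiplying a uniform bound on $\mathbf P_x(\tau(y)=t)$ by $n$ gives a bound on $\mathbf P_x(\mathcal S_t)$.

Our first theorem is the first main theorem of Norris, Peres and Zhai [9, Theorem 1.2], with a factor of $e$ removed.

**Theorem 1.1.** *Let $X$ be a finite reversible chain with stationary distribution $\pi$. For all states $x,y$ and all $t\ge1$,*

$$\mathbf P_x(\tau(y)=t)\le\frac{2\max\left(1,\log\frac1{\pi(x)}\right)}{t}.$$

*For random walk on a simple graph with $n\ge2$ vertices, it follows that*

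$$\mathbf P_x(\tau(y)=t)\le\frac{4\log n}{t}\qquad\text{and}\qquad \mathbf P_x(\mathcal S_t)\le\frac{4n\log n}{t}.$$

The proof in [9] first bounds $t\,\mathbf P_x(\tau(y)=t)$ by $\sum_v\sup_s p^s(x,v)$. It estimates this sum with Starr's maximal inequality [11], which rests on a reversed martingale and Doob's inequality. It then optimizes an exponent and treats odd times separately. The variants of the maximal estimate in [6, Section 3.3] also rely on Starr's work.

Our proof needs none of these steps. With $u_k(v)=\mathbf P_v(\tau(y)>k)$, we show that

$$\sum_v\pi(v)\,\frac{u_k(v)^{k+2}}{u_{k+2}(v)^{k}}$$

is non-increasing in $k$, and so is at most $1$. The term $v=x$ then prevents $u_{k+2}(x)$ from being much smaller than $u_k(x)$.

**Remark 1.2.** The resulting inequality $\pi(x)u_k(x)^{k+2}\le u_{k+2}(x)^k$ is a special case of a theorem of Sağlam [10], which settled questions of Blakley and Dixon [1] and of Erdős and Simonovits [4]. Sağlam's proof uses entropy, as do the later arguments for walks in graphs in [2, 12]. We do not use these results, and Section 5 recovers Sağlam's inequality from our lemma. We have not found the monotone quantity, or this application to hitting times, in the literature.

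Our second theorem contains the second main theorem of [9, Theorem 1.3], which assumes $t\ge4n+4$.

**Theorem 1.3.** *Let $X$ be a reversible chain with $n$ states. For all states $x,y$ and all $t\ge n$,*

$$\mathbf P_x(\tau(y)=t)\le\frac{2\sqrt e}{\pi}\cdot\frac{\sqrt n}{t-n+1},\tag{1}$$

*where $\pi=3.14\ldots$. In particular, for $t\ge 4n$,*

$$\mathbf P_x(\tau(y)=t)\le\frac{\sqrt{2n}}t\qquad\text{and}\qquad\mathbf P_x(\mathcal S_t)\le\frac{n\sqrt{2n}}t.$$

The proof in [9] uses loop erasure to represent the hitting time as a mixture of sums of geometric variables, a representation going back to Miclo [7]. It then applies Nazarov's solution of an extremal problem for such sums, followed by Stirling's formula. Negative eigenvalues require a passage to the two-step chain and a case distinction by parity.

We keep two ingredients from [9]: splitting a path at its last visit to a state, and the spectral formula for return probabilities. Everything else is replaced by Cauchy's formula on a contour made of four rays. Such contours are standard in singularity analysis [5] and in the study of powers of operators [8].

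**Remark 1.4.** We bypass, and do not reprove, two auxiliary results of [9]: the estimate on $\sum_v\sup_s p^s(x,v)$, and the sharper constant for chains with non-negative eigenvalues.

Sections 2 and 3 prove Theorems 1.1 and 1.3 and are independent of each other. Section 4 mentions open problems, and Section 5 gives background on Sağlam's inequality. Throughout, $y$ is fixed and $\tau=\tau(y)$.

## 2 Proof of Theorem 1.1

We begin with the monotone quantity. Products, quotients and powers of functions are taken pointwise.

**Lemma 2.1.** *Let $\pi$ be a positive weight on a finite set $D$, and put $\langle f,g\rangle=\sum_{v\in D}\pi(v)f(v)g(v)$. Let $Q$ be a matrix on $D$ with non-negative entries and no zero row, self-adjoint for this inner product. Let $u_0$ be a positive function, and let $u_k=Q^ku_0$. Then*

$$\Phi_k=\sum_{v\in D}\pi(v)\,\frac{u_k(v)^{k+2}}{u_{k+2}(v)^k}$$

*is non-increasing in $k\ge0$.*

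*Proof.* Every $u_k$ is positive. Set $h=u_k^{k+2}/u_{k+2}^{k+1}$, so that $u_k=h^{\frac1{k+2}}\,u_{k+2}^{\frac{k+1}{k+2}}$. Hölder's inequality, applied in each row of $Q$, gives

$$u_{k+1}^{k+2}=(Qu_k)^{k+2}\le (Qh)\,(Qu_{k+2})^{k+1}=(Qh)\,u_{k+3}^{k+1}.$$

Therefore

$$\Phi_{k+1}=\left\langle u_{k+1},\frac{u_{k+1}^{k+2}}{u_{k+3}^{k+1}}\right\rangle\le\langle u_{k+1},Qh\rangle=\langle u_{k+2},h\rangle=\Phi_k.\qquad\square$$

*Proof of Theorem 1.1.* Let $D=\{v:\mathbf P_v(\tau>1)>0\}$. If $x\notin D$, then $\tau\le1$ almost surely and the bound is trivial, so assume $x\in D$.

If $v\in D$ and $p(v,w)>0$ with $w\ne y$, then $p(w,v)>0$ by reversibility, so $w\in D$. Thus the chain can leave $D$ only by stepping to $y$. The restriction $Q$ of $p$ to $D$ therefore has no zero row, and $u_k=Q^k\mathbf 1$ satisfies $u_k(v)=\mathbf P_v(\tau>k)$.

Put $a=u_{t-1}(x)$, $b=u_{t+1}(x)$ and $L=\log\frac1{\pi(x)}$. Then $0<b\le a\le1$ and $\mathbf P_x(\tau=t)\le a-b$. By Lemma 2.1,

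$$\pi(x)\,\frac{a^{t+1}}{b^{t-1}}\le\Phi_{t-1}\le\Phi_0=\pi(D)\le1.$$

Taking logarithms gives

$$(t-1)\log\frac ab\le L+2\log\frac1a.$$

Multiply by $a$, and use $\log\frac ab\ge\frac{a-b}a$ and $\log\frac1a\le\frac{1-a}a$, to obtain

$$(t-1)(a-b)\le aL+2(1-a).$$

Adding $a-b\le a$ yields

$$t(a-b)\le 1+aL+(1-a)\le 1+\max(1,L)\le2\max(1,L),$$

which is the first assertion.

On a simple graph, $\pi(x)=\deg(x)/\sum_v\deg(v)\ge n^{-2}$. Hence $\max(1,L)\le2\log n$ for $n\ge2$. Summing over $y$ gives the bound on $\mathbf P_x(\mathcal S_t)$. $\square$

## 3 Proof of Theorem 1.3

In a reversible chain the communicating class of $x$ is closed, and the right side of (1) increases with $n$. We may therefore assume that the chain is irreducible and that $x\neq y$, so $n\ge2$.

Fix $\theta\in(0,\pi/2)$, and let $\Gamma$ be the union of the four rays

$$z=\sigma\left(1+re^{\pm i\theta}\right),\qquad r\ge0,\quad\sigma\in\{1,-1\}.$$

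On these rays, $|z|\ge1+r\cos\theta\ge1$. We will show that on $\Gamma$, each state other than $y$ costs the generating function of $\tau$ a factor of at most $|z|/\sin\theta$.

For $A\subseteq S\setminus\{y\}$, let $p_A$ be the restriction of $p$ to $A$. For $v\in A$, define

$$G_A(v,z)=\sum_{k\ge0}p_A^k(v,v)\,z^k.$$

**Lemma 3.1.** *The function $G_A(v,\cdot)$ is rational, is bounded at infinity, and has all its poles in $\mathbb R\setminus[-1,1]$. For $z\in\Gamma$,*

$$|G_A(v,z)|\le\frac{G_A(v,1)}{\sin\theta}.$$

*Proof.* By reversibility, a diagonal matrix conjugates $p_A$ to a symmetric matrix. The spectral theorem then gives $p_A^k(v,v)=\sum_jc_j\lambda_j^k$ with $c_j\ge0$ and real eigenvalues $\lambda_j$. The chain eventually leaves $A$, so $p_A^k\to0$ and $|\lambda_j|<1$. Thus

$$G_A(v,z)=\sum_j\frac{c_j}{1-\lambda_jz},$$

which proves the first sentence.

For $z=\sigma(1+re^{\pm i\theta})$, the point $1-\lambda_jz$ lies on a line that crosses the real axis at $1-\sigma\lambda_j>0$, at angle $\theta$. Hence $|1-\lambda_jz|\ge(1-\sigma\lambda_j)\sin\theta$, and so $|G_A(v,z)|\le G_A(v,\sigma)/\sin\theta$. Finally, $G_A(v,-1)\le G_A(v,1)$ because the power series has non-negative coefficients. $\square$

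Next, for $v\in S$ and $|z|\le 1$, define

$$F_A(v,z)=\mathbf E_v\left[z^\tau;\ X_s\in A\text{ for all }s<\tau\right].$$

**Lemma 3.2.** *The function $F_A(v,\cdot)$ is rational, is $O(|z|^{|A|})$ at infinity, and has all its poles in $\mathbb R\setminus[-1,1]$. For $z\in\Gamma$,*

$$|F_A(v,z)|\le\left(\frac{|z|}{\sin\theta}\right)^{|A|}F_A(v,1).$$

*Proof.* We induct on $|A|$. If $v\notin A$, then $F_A(v,\cdot)$ is the constant $1$ when $v=y$ and the constant $0$ otherwise, and the claims hold. This covers $A=\emptyset$.

If $v\in A$, split each path at its last visit to $v$ before time $\tau$. The pieces are a closed path at $v$ inside $A$, one step to some state $w$, and a path from $w$ that stays in $A\setminus\{v\}$ until it reaches $y$. Summing over the pieces,

$$F_A(v,z)=z\,G_A(v,z)\sum_{w\in S}p(v,w)\,F_{A\setminus\{v\}}(w,z).\tag{2}$$

Lemma 3.1 and the induction hypothesis now give the first sentence. They also give, for $z\in\Gamma$,

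$$|F_A(v,z)|\le\left(\frac{|z|}{\sin\theta}\right)^{|A|}G_A(v,1)\sum_{w\in S}p(v,w)\,F_{A\setminus\{v\}}(w,1).$$

By (2) at $z=1$, this is the required bound. $\square$

*Proof of Theorem 1.3.* Apply Lemma 3.2 to $F(z)=F_{S\setminus\{y\}}(x,z)=\mathbf E_xz^\tau$, noting that $F(1)=1$.

Consider the closed region which is bounded by $\Gamma$ and contains the origin. It meets the real axis only in $[-1,1]$, so $F$ has no poles there. Since $t\ge n$, the function $F(z)z^{-t-1}$ is $O(|z|^{-2})$ at infinity. We may therefore move the contour in Cauchy's formula from a small circle about the origin to $\Gamma$:

$$\mathbf P_x(\tau=t)=\left|\frac1{2\pi i}\int_\Gamma\frac{F(z)}{z^{t+1}}\,dz\right|\le\frac{4}{2\pi\sin^{n-1}\theta}\int_0^\infty\frac{dr}{(1+r\cos\theta)^{t-n+2}}=\frac{2}{\pi\,(t-n+1)\cos\theta\,\sin^{n-1}\theta}.$$

Choose $\cos\theta=1/\sqrt n$. Then

$$\frac1{\sin^{n-1}\theta}=\left(1+\frac1{n-1}\right)^{(n-1)/2}\le\sqrt e,$$

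and (1) follows.

If $t\ge4n$, then $t-n+1\ge3t/4$, so the right side of (1) is at most $\frac{8\sqrt e}{3\pi}\cdot\frac{\sqrt n}t$. Since $32e<87<9\pi^2$, the constant is less than $\sqrt2$. Summing over $y$ gives the bound on $\mathbf P_x(\mathcal S_t)$. $\square$

## 4 Open problems

The order $\sqrt n/t$ in Theorem 1.3 is optimal, as shown in [9]. It was conjectured there that the logarithm in Theorem 1.1 can be replaced by its square root. Chiclana [3] disproved this with graphs on which $t\,\mathbf P_x(\tau=t)$ reaches order $\log n/\log\log n$. These graphs have large degrees, and he leaves the following case open.

**Question 4.1.** *Is $\mathbf P_x(\tau(y)=t)=O(\sqrt{\log n}/t)$ for random walk on $n$-vertex graphs of bounded degree?*

Our two proofs use reversibility in different ways, which suggests a second question.

**Question 4.2.** *Can Theorem 1.3 also be derived from a monotone quantity, without the spectral theorem?*

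## 5 Background

This section is not used in the proofs above. Sağlam's inequality [10] states that if $Q$ is a symmetric matrix with non-negative entries and $f,g$ are non-negative unit vectors, then $m_k=\langle g,Q^kf\rangle$ satisfies

$$m_k^{k+2}\le m_{k+2}^k\qquad\text{for all }k\ge1.$$

To deduce it from Lemma 2.1, take $\pi\equiv1$ and $u_0=f$. By continuity, we may assume that all entries of $Q$ and $f$ are positive. Write

$$g\,u_k=(g\,u_{k+2})^{\frac k{k+2}}\,(g^2)^{\frac1{k+2}}\left(\frac{u_k^{k+2}}{u_{k+2}^k}\right)^{\frac1{k+2}}.$$

Summing over coordinates and applying Hölder's inequality gives

$$m_k^{k+2}\le m_{k+2}^k\,\langle g,g\rangle\,\Phi_k\le m_{k+2}^k\,\langle g,g\rangle\,\langle f,f\rangle=m_{k+2}^k.$$

## References

[1] G. R. Blakley and D. D. Dixon. Hölder type inequalities in cones. *J. Math. Anal. Appl.* 14 (1966).

[2] G. Blekherman and A. Raymond. Proof of the Erdős–Simonovits conjecture on walks. arXiv:2009.10845.

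[3] R. Chiclana. Nonconcentration of hitting times for random walks on graphs. arXiv:2605.17513.

[4] P. Erdős and M. Simonovits. Compactness results in extremal graph theory. *Combinatorica* 2 (1982).

[5] P. Flajolet and A. Odlyzko. Singularity analysis of generating functions. *SIAM J. Discrete Math.* 3 (1990).

[6] J. Hermon and Y. Peres. A characterization of $L_2$ mixing and hypercontractivity via hitting times and maximal inequalities. arXiv:1609.07557.

[7] L. Miclo. On absorption times and Dirichlet eigenvalues. *ESAIM Probab. Stat.* 14 (2010).

[8] B. Nagy and J. Zemánek. A resolvent condition implying power boundedness. *Studia Math.* 134 (1999).

[9] J. Norris, Y. Peres and A. Zhai. Surprise probabilities in Markov chains. *Combin. Probab. Comput.* 26 (2017), 603–627. Theorem numbers refer to arXiv:1408.0822, August 2014.

[10] M. Sağlam. Near log-convexity of measured heat in (discrete) time and consequences. *Proc. FOCS* (2018). arXiv:1808.06717.

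[11] N. Starr. Operator limit theorems. *Trans. Amer. Math. Soc.* 121 (1966).

[12] C. Wilson. A general inequality for walks in graphs. arXiv:2609.11846.
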